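\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{center}
{\LARGE\bf A Short Proof for Covariate-Adaptive\\[4pt] Randomization without Inflated Variances}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Zhang (2026) introduced covariate-adaptive randomization (CAR) procedures that balance specified covariates in a ratio $\rho:(1-\rho)$ without shifting the imbalance of other covariates or inflating its variance. We give a short, self-contained proof of all four parts of the main theorem on these procedures. It rests on one bound for a truncated moment of the imbalance, which follows by induction from a single drift inequality. A coupling with simple randomization then reduces the limit theorems to those for independent and identically distributed variables. The proof also removes the conditions that link the tuning parameter to the number of finite moments. In particular, there is no shift for any value of the parameter in $(0,1)$.
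\end{abstract}

\section{Introduction}\label{s:intro}

A covariate-adaptive randomization (CAR) procedure tilts each assignment in a clinical trial so that the treatment groups stay comparable in chosen covariates. Such procedures go back to the biased coin of \citet{Efron1971} and the minimization method of \citet{Pocock1975}. \citet{Ma2024} placed many of them in one framework, in which a vector $\bm\phi(\bm X)$ of covariate features is balanced. Balancing these features can harm a covariate that is not among them. The variance of its imbalance may be larger than under simple randomization \citep{Zhao2024}, and under unequal allocation its imbalance may grow linearly with the sample size \citep{Liu2025}. These effects are known as variance inflation and the shift problem.

\citet{Zhang2026} showed that both can be avoided by dividing the imbalance vector $\bm\Lambda_n$ by $n^\gamma$, for a suitable $\gamma\in(0,1)$, before it enters the allocation probability. The main result there, Theorem 2.1, consists of moment bounds for $\bm\Lambda_n$, together with a law of large numbers, a martingale approximation and a central limit theorem for the imbalance of any other covariate. \citet{TaoZhang2026a} extended the theory to a diverging number of features. For a fixed number, their bound on $\Ex\|\bm\Lambda_n\|^2$ reduces to Zhang's, and their law of large numbers also asks for a lower bound on $\gamma$. Different procedures without shift were given by \citet{FangMa2026} and \citet{TaoZhang2026b}.

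The proof in \citet{Zhang2026}, the only one we know for the whole theorem, derives a drift inequality for $\|\bm\Lambda_n\|^r$ for each $r\in[2,r_0]$, and another for each $r\in[1,2]$. Here $r_0$ is the order of a finite moment of $\bm\phi(\bm X)$. Each inequality is turned into a moment bound by locating the last time at which the bound on the mean drift is nonnegative, and interpolating with H\"older's inequality at that time. The exponent $r$ is then chosen separately in three ranges of $r_0$. Finally, the conditions of the martingale central limit theorem are verified.

The proof given here uses the drift inequality for $r=r_0$ only. An induction of a few lines turns it into
\begin{equation}\label{eq:key}
\Ex\big[(\|\bm\Lambda_n\|\wedge t)^{r_0}\big]\le C\,n^{\gamma(r_0/2-1)}(n^\gamma+t)\quad\text{for all } t>0 .
\end{equation}
Integration over $t$ gives the bounds for all lower moments at once. The choice $t=n^\gamma$ controls the allocation probabilities, and shows that the procedure makes the same assignment as simple randomization for all but a vanishing fraction of the units. As a result, the only limit theorems we need are the law of large numbers and the central limit theorem for i.i.d.\ variables.

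Two ideas are kept from \citet{Zhang2026}, and both are proved again below. They are the drift inequality itself, and the cancellation of the linear term of the allocation function against a least squares residual. The closest relative of \eqref{eq:key} that we know is the theorem of \citet{Pemantle1999}. It bounds the moments of order $r<r_0-1$ of a process whose increments have bounded conditional $r_0$-th moments and whose drift is uniformly negative above a fixed level. We do not use it, and in our setting the drift weakens as $n$ grows. Composing a Lyapunov function with a concave function, here a truncation, is a familiar device for Markov chains \citep{Jarner2002,Douc2004}, and coupling two coins through a common uniform variable is standard.

Section \ref{s:procedure} describes the procedures and states the theorem. Section \ref{s:application} records a consequence for estimating a treatment effect. All proofs are in Section \ref{s:proofs}.

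\section{The family of CAR procedures}\label{s:procedure}

\subsection{Framework}

Units arrive one at a time. The $i$-th unit has covariates $\bm X_i\in\mathbb R^p$, and real features $Z_i,W_i$ that play no part in the randomization. We set $T_i=1$ if it receives treatment 1 and $T_i=0$ if it receives treatment 2. Fix $\rho,\gamma\in(0,1)$ and a feature map $\bm\phi:\mathbb R^p\to\mathbb R^q$, and let
$$\bm\Lambda_0=\bm 0,\qquad \bm\Lambda_n=\sum_{i=1}^n(T_i-\rho)\bm\phi(\bm X_i).$$
The allocation function $\ell:\mathbb R\to(0,1)$ is non-increasing and twice differentiable at $0$, with $\ell(0)=\rho$ and $\ell'(0)<0$. In the procedure of \citet{Zhang2026}, unit $n$ receives treatment 1 with conditional probability $\ell_n$, where
\begin{equation}\label{eq:allocation}
\ell_1=\rho,\qquad
\ell_{n+1}=\ell\left(\frac{\langle\bm\Lambda_n,\bm\phi(\bm X_{n+1})\rangle}{n^\gamma}\right),\quad n\ge1 .
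\end{equation}
We generate the assignments from i.i.d.\ uniform variables $U_1,U_2,\ldots$ on $(0,1)$, independent of the features of all units, and put
$$T_n=I\{U_n\le\ell_n\},\qquad T_n^*=I\{U_n\le\rho\}.$$
Thus $\{T_n\}$ is the CAR procedure, and $\{T_n^*\}$ is simple randomization run with the same random numbers.

\subsection{Theoretical Properties}

The two assumptions are those of \citet{Zhang2026}.

\begin{assumption}\label{asm:iid}
The vectors $(\bm X_i,Z_i,W_i)$, $i\ge1$, are independent copies of $(\bm X,Z,W)$.
\end{assumption}

\begin{assumption}\label{asm:moment}
$\Ex\|\bm\phi(\bm X)\|^{r_0}<\infty$, where $r_0>2$.
\end{assumption}

We write $\|\xi\|_r=(\Ex\|\xi\|^r)^{1/r}$ for a random variable or vector $\xi$, and orders ``in $L_r$'' refer to this norm. Also, $x\wedge y=\min\{x,y\}$, $x\vee y=\max\{x,y\}$, and $\bm x^{\otimes2}=\bm x'\bm x$ for a row vector $\bm x$. Positive constants $c,C$ may change from one occurrence to the next. They may depend on the exponents, on $\ell$ and on the law of $(\bm\phi(\bm X),Z)$, but never on $n$ or $t$.

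When $\Ex Z^2<\infty$, let $\bm x_0$ minimize $\Ex(Z-\langle\bm\phi(\bm X),\bm x\rangle)^2$ over $\bm x\in\mathbb R^q$, and put
$$\widetilde Z=Z-\langle\bm\phi(\bm X),\bm x_0\rangle,\qquad
\vec\sigma_Z^2=\rho(1-\rho)\Ex\widetilde Z^2 .$$
The residual $\widetilde Z_i$ of the $i$-th unit is defined in the same way.

\begin{theorem}\label{thm:main}
Under Assumptions \ref{asm:iid} and \ref{asm:moment}, the following statements hold.
\begin{description}
\item[\rm (i)] For all $n\ge1$,
\begin{align}
\|\bm\Lambda_n\|_r&\le C\Big(n^{\frac\gamma2}+n^{\frac\gamma2-\frac{(r_0+2-r)\gamma-2}{2r(r_0+1-r)}}\Big), && 2\le r\le r_0,\label{eq:mom1}\\
\|\bm\Lambda_n\|_r&\le C\Big(n^{\frac\gamma r}+n^{\frac{(r_0-2)\gamma+2}{2r(r_0+1-r)}}\Big), && 1\le r\le2,\label{eq:mom2}\\
\|\bm\Lambda_n\|_r&\le Cn^{\frac\gamma2}, && 1\le r<r_0-1.\label{eq:mom3}
\end{align}
Consequently,
\begin{equation}\label{eq:mom4}
\Ex\|\bm\Lambda_n\|^2=O\Big(n^\gamma+n^{\frac{(r_0-2)\gamma+2}{2(r_0-1)}}\Big),\quad
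\Ex\|\bm\Lambda_n\|^{r_0}=O\big(n^{\frac{\gamma r_0}2+1-\gamma}\big)=o(n^{r_0/2}).
\end{equation}
\item[\rm (ii)] $\Ex|\ell_n-\rho|=O(n^{-\gamma/2})$. If $\Ex|Z|<\infty$, then
\begin{equation}\label{eq:lln}
\frac1n\,\Ex\Big|\sum_{i=1}^n(T_i-\rho)Z_i\Big|\to0 .
\end{equation}
\item[\rm (iii)] If $r_0\ge4$ and $\Ex Z^2<\infty$, then
\begin{align}
\sum_{i=1}^n(T_i-\rho)Z_i={}&\sum_{i=1}^n\big((T_i-\rho)\widetilde Z_i-\Ex[(\ell_i-\rho)\widetilde Z_i\mid\bm\Lambda_{i-1}]\big)\nonumber\\
&+O(n^{\gamma/2}+n^{1-\gamma})\quad\text{in } L_2 .\label{eq:approx}
\end{align}
\item[\rm (iv)] If $r_0\ge4$, $\gamma>1/2$, $\Ex(Z^2+W^2)<\infty$ and $\Ex W=0$, then
\begin{gather}
\frac1{\sqrt n}\Big(\sum_{i=1}^n(T_i-\rho)Z_i,\ \sum_{i=1}^nW_i\Big)\overset d\to N(0,\vec\sigma_Z^2)\times N(0,\Ex W^2),\label{eq:clt}\\
\frac1n\,\Ex\Big(\sum_{i=1}^n(T_i-\rho)Z_i,\ \sum_{i=1}^nW_i\Big)^{\otimes2}\to\mathrm{diag}(\vec\sigma_Z^2,\Ex W^2).\label{eq:cov}
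\end{gather}
\end{description}
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains Theorem 2.1 of \citet{Zhang2026} part by part. It differs from it as follows.
\begin{description}
\item[\rm (i) Balance:] The bound \eqref{eq:mom3} is an addition.
\item[\rm (ii) Shift:] The original gives $\Ex|\ell_n-\rho|\to0$ and \eqref{eq:lln} when $\gamma$ exceeds $4/(r_0^2+5)$, $2/(3r_0-2)$ or $8/((r_0+2)^2+4)$, according as $r_0\le3$, $3\le r_0\le4$ or $r_0\ge4$. Here every $\gamma\in(0,1)$ is allowed.
\item[\rm (iii) Approximation:] The original gives \eqref{eq:approx} in $L_1$, and assumes $\gamma\ge2/r_0$.
\item[\rm (iv) Variance:] The original assumes $(r_0-2)\gamma\ge2$ for \eqref{eq:cov}. As observed there, $\vec\sigma_Z^2$ is at most $\rho(1-\rho)\Ex Z^2$, the variance under simple randomization.
\end{description}
\end{remark}

Changing one exponent in the proof gives the following variant.

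\begin{theorem}\label{thm:variant}
Let Assumptions \ref{asm:iid} and \ref{asm:moment} hold with $r_0\gamma>2$, and let $\Ex(Z^2+W^2)<\infty$ and $\Ex W=0$. If $\ell$ is affine in a neighborhood of $0$, or if $r_0\le4$, then \eqref{eq:clt} and \eqref{eq:cov} hold.
\end{theorem}

Together with \eqref{eq:mom3}, this contains Theorem 2.2 of \citet{Zhang2026}, where $\ell$ is affine near $0$, $r_0\ge4$ and $(r_0+2)\gamma>4$.

\section{An application}\label{s:application}

Let $Y_i(1),Y_i(2)$ be the potential outcomes of unit $i$, with means $\mu_1,\mu_2$ and finite variances $\sigma_1^2,\sigma_2^2$. Assume that $(\bm X_i,Y_i(1),Y_i(2))$, $i\ge1$, are i.i.d. The treatment effect $\tau=\mu_1-\mu_2$ is estimated by
$$\widehat\tau_n=\frac{\sum_{i=1}^nT_iY_i(1)}{\sum_{i=1}^nT_i}-\frac{\sum_{i=1}^n(1-T_i)Y_i(2)}{\sum_{i=1}^n(1-T_i)},$$
with $0/0=0$. Put $e_{i,j}=Y_i(j)-\mu_j$, $Z_i=e_{i,1}/\rho+e_{i,2}/(1-\rho)$ and $W_i=e_{i,1}-e_{i,2}$.

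\begin{theorem}\label{thm:effect}
Let Assumption \ref{asm:moment} hold, with $r_0$, $\gamma$ and $\ell$ as in Theorem \ref{thm:main}(iv) or Theorem \ref{thm:variant}. Then $\sqrt n(\widehat\tau_n-\tau)\overset d\to N(0,\sigma_\tau^2)$, where
$$\sigma_\tau^2=\frac{\sigma_1^2}\rho+\frac{\sigma_2^2}{1-\rho}-\rho(1-\rho)\Ex(Z-\widetilde Z)^2 .$$
\end{theorem}

This limit and its derivation from \eqref{eq:clt} are due to \citet[Theorem 3.1]{Zhang2026}, who takes $\ell$ affine near $0$ and assumes that all moments of $\bm\phi(\bm X)$ are finite. \citet{TaoZhang2026a} cover the case $r_0\ge4$, $\gamma>1/2$. The gain here is that one finite moment of order greater than $2/\gamma$ suffices in Zhang's setting.

\section{Proofs of the results}\label{s:proofs}

\subsection{The properties of the CAR procedures}

Write $\bm\phi=\bm\phi(\bm X)$, $R_n=\|\bm\Lambda_n\|$, $a_n=(n\vee1)^\gamma$ and $\F_n=\sigma(\bm X_i,Z_i,W_i,U_i;\ i\le n)$. With $a_n$ in place of $n^\gamma$, the formula for $\ell_{n+1}$ in \eqref{eq:allocation} also holds for $n=0$. For all real $x$,
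\begin{equation}\label{eq:ell}
(\rho-\ell(x))x\ge\frac{c\,x^2}{1+|x|},\qquad
|\ell(x)-\rho|\le C|x|,\qquad
|\ell(x)-\rho-\ell'(0)x|\le Cx^2 .
\end{equation}
These hold near $0$ by Taylor's formula, and then away from $0$ because $\ell$ is monotone and bounded.

\medskip
\noindent{\bf The drift inequality.}
Let $L$ be the orthogonal complement of $\{\bm x:\langle\bm x,\bm\phi\rangle=0\text{ a.s.}\}$. Almost surely $\bm\phi\in L$, and hence $\bm\Lambda_n\in L$. On $L$ the function $\Ex|\langle\bm x,\bm\phi\rangle|$ is a norm, so it is at least $c\|\bm x\|$. Since $u^2/(a_n+u)$ is convex and increasing in $u\ge0$, \eqref{eq:ell} and Jensen's inequality give
$$\Ex\Big[\Big(\rho-\ell\Big(\frac{\langle\bm x,\bm\phi\rangle}{a_n}\Big)\Big)\langle\bm x,\bm\phi\rangle\Big]
\ge c\,\Ex\frac{\langle\bm x,\bm\phi\rangle^2}{a_n+|\langle\bm x,\bm\phi\rangle|}
\ge\frac{c\,\|\bm x\|^2}{a_n+\|\bm x\|},\qquad \bm x\in L .$$
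The Hessian of $\|\bm x\|^{r_0}$ has norm at most $C\|\bm x\|^{r_0-2}$, so
$$\|\bm x+\bm y\|^{r_0}\le\|\bm x\|^{r_0}+r_0\|\bm x\|^{r_0-2}\langle\bm x,\bm y\rangle+C\big(\|\bm x\|^{r_0-2}\|\bm y\|^2+\|\bm y\|^{r_0}\big).$$
Take $\bm x=\bm\Lambda_n$ and $\bm y=(T_{n+1}-\rho)\bm\phi(\bm X_{n+1})$. The last two displays show that, for a constant $\delta\in(0,1]$,
$$\Ex[R_{n+1}^{r_0}\mid\F_n]\le R_n^{r_0}-\frac{3\delta R_n^{r_0}}{a_n+R_n}+C(R_n^{r_0-2}+1).$$
If $R_n\ge K\sqrt{a_n}$ with $K\ge1$, then $R_n\ge1$ and $R_n^2/(a_n+R_n)\ge K/2$. For a large constant $K$, the last term is then at most $\delta R_n^{r_0}/(a_n+R_n)$. If $R_n<K\sqrt{a_n}$, that term is at most $B_n:=C_0a_n^{r_0/2-1}$ for a constant $C_0$. Hence
\begin{equation}\label{eq:drift}
\Ex[R_{n+1}^{r_0}\mid\F_n]\le\Big(1-\frac{2\delta}{a_n+R_n}\Big)R_n^{r_0}+B_n,\qquad n\ge0 .
\end{equation}
As $R_0=0$ and $B_n$ is non-decreasing, it follows that
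\begin{equation}\label{eq:top}
\Ex R_n^{r_0}\le nB_n .
\end{equation}

\medskip
\noindent{\bf The truncated moment.}
We prove \eqref{eq:key}, in the form
\begin{equation}\label{eq:trunc}
\Ex[(R_n\wedge t)^{r_0}]\le\frac{B_n}\delta(a_n+t)\quad\text{for all } t>0,
\end{equation}
by induction on $n$. The idea is to compare the level $t$ at time $n+1$ with the level $t+\delta$ at time $n$.

The case $n=0$ is trivial. Suppose that \eqref{eq:trunc} holds for $n$, and fix $t>0$. Since $a_n\ge\delta$,
$$\theta:=1-\frac{2\delta}{a_n+t+\delta}\ \ge\ \frac t{t+2\delta}\ \ge\ \Big(\frac t{t+\delta}\Big)^2\ \ge\ \Big(\frac t{t+\delta}\Big)^{r_0}.$$
Therefore
$$\Ex[(R_{n+1}\wedge t)^{r_0}\mid\F_n]\le\theta\,\big(R_n\wedge(t+\delta)\big)^{r_0}+B_n .$$
Indeed, on $\{R_n\le t+\delta\}$ this follows from \eqref{eq:drift}, and on $\{R_n>t+\delta\}$ the left side is at most $t^{r_0}\le\theta(t+\delta)^{r_0}$. Taking expectations and using the induction hypothesis at $t+\delta$, we get
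$$\Ex[(R_{n+1}\wedge t)^{r_0}]\le\frac{B_n}\delta\,\theta\,(a_n+t+\delta)+B_n=\frac{B_n}\delta(a_n+t).$$
Since $a_n$ and $B_n$ are non-decreasing, the induction is complete.

Let $\eta_n=(R_n/a_n)\wedge1$. The case $t=a_n$ of \eqref{eq:trunc} reads
\begin{equation}\label{eq:eta}
\|\eta_n\|_{r_0}\le Ca_n^{-1/2}.
\end{equation}

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
(i) Let $b=n^{\gamma/2}$ and $0\le\kappa\le1$. We have $(a_n+t)\wedge n\le b^2+n^\kappa t^{1-\kappa}$. So \eqref{eq:top}, \eqref{eq:trunc} and Markov's inequality at $t=bu$ give
$$\Prob(R_n>bu)\le C\big(u^{-r_0}+b^{-1}(n/b)^\kappa u^{1-\kappa-r_0}\big),\qquad u>0 .$$
Integrating against $ru^{r-1}du$ over $u\ge1$, we obtain
\begin{equation}\label{eq:kappa}
\Ex R_n^r\le C\big(b^r+b^{r-1}(n/b)^\kappa\big)
\end{equation}
whenever $1\le r<r_0$ and $\kappa>r+1-r_0$. The choice $\kappa=0$ gives \eqref{eq:mom3}.

Now let $g=r_0+1-r$. Then \eqref{eq:kappa} holds with $\kappa=1/g$ for every $r\in[1,r_0]$. For $r<r_0$ this is because $1/g>2-g$, and for $r=r_0$ it is \eqref{eq:top}. With this $\kappa$, the exponent of $n$ in the second term of \eqref{eq:kappa} is
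$$\frac{\gamma(r-1)}2+\frac{2-\gamma}{2g}
=\frac{\gamma r}2-\frac{(g+1)\gamma-2}{2g}
=\frac{(r_0-2)\gamma+2}{2g}-\frac{\gamma(2-r)(g-1)}{2g}.$$
The middle expression gives \eqref{eq:mom1}. The last one gives \eqref{eq:mom2}, since $(2-r)(g-1)\ge0$ and $b^r\le n^\gamma$ for $r\le2$. The cases $r=2$ and $r=r_0$ of \eqref{eq:mom1} give \eqref{eq:mom4}, where the final equality holds because $(1-\gamma)(r_0/2-1)>0$.

\medskip
(ii) By \eqref{eq:ell} and $|\ell-\rho|\le1$, we have $\Ex[\,|\ell_{n+1}-\rho|\mid\F_n]\le C\eta_n$. So \eqref{eq:eta} yields
$$\Prob(T_n\ne T_n^*)=\Ex|\ell_n-\rho|=O(n^{-\gamma/2}).$$
Identically distributed integrable variables $V_n$ are uniformly integrable, and hence satisfy
\begin{equation}\label{eq:ui}
\Ex\big[|V_n|\,I\{T_n\ne T_n^*\}\big]\to0 .
\end{equation}
With $V_n=Z_n$, this gives $\sum_{i=1}^n(T_i-T_i^*)Z_i=o(n)$ in $L_1$. The variables $(T_i^*-\rho)Z_i$ are i.i.d.\ with mean zero, so their sum is also $o(n)$ in $L_1$ by the law of large numbers. This proves \eqref{eq:lln}.

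\medskip
(iii) Let $h(\bm x)=\Ex[(\ell(\langle\bm x,\bm\phi\rangle)-\rho)\widetilde Z]$ and
$$d_i=h(\bm\Lambda_{i-1}/a_{i-1})=\Ex[(\ell_i-\rho)\widetilde Z_i\mid\F_{i-1}]=\Ex[(\ell_i-\rho)\widetilde Z_i\mid\bm\Lambda_{i-1}].$$
The remainder in \eqref{eq:approx} is exactly
$$D_n=\langle\bm\Lambda_n,\bm x_0\rangle+\sum_{i=1}^nd_i .$$
The normal equations $\Ex[\bm\phi\widetilde Z]=\bm0$ allow us to subtract $\ell'(0)\langle\bm x,\bm\phi\rangle\widetilde Z$ inside the expectation that defines $h$. So \eqref{eq:ell} gives $|h(\bm x)|\le C\|\bm x\|^2\,\Ex[\|\bm\phi\|^2|\widetilde Z|]$, and this expectation is finite by the Cauchy--Schwarz inequality. Also $|h|\le\Ex|\widetilde Z|$. Thus $|d_{i+1}|\le C\eta_i^2$, and $\|d_{i+1}\|_2\le C/a_i$ by \eqref{eq:eta}, as $r_0\ge4$. Together with \eqref{eq:mom3} for $r=2$, this gives $\|D_n\|_2=O(n^{\gamma/2}+n^{1-\gamma})$.

\medskip
(iv) Let $\xi_i=(T_i-T_i^*)\widetilde Z_i$. Then
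\begin{equation}\label{eq:coupling}
\sum_{i=1}^n(T_i-\rho)Z_i=\sum_{i=1}^n(T_i^*-\rho)\widetilde Z_i+\sum_{i=1}^n(\xi_i-d_i)+D_n .
\end{equation}
Since $d_i=\Ex[\xi_i\mid\F_{i-1}]$, the variables $\xi_i-d_i$ are orthogonal. Moreover $\Ex(\xi_i-d_i)^2\le\Ex\xi_i^2\to0$, by \eqref{eq:ui} with $V_n=\widetilde Z_n^2$. So their sum is $o(\sqrt n)$ in $L_2$. The same is true of $D_n$ by (iii), because $1/2<\gamma<1$.

Hence the vector in \eqref{eq:clt} differs by $o(1)$ in $L_2$ from
$$\frac1{\sqrt n}\sum_{i=1}^n\big((T_i^*-\rho)\widetilde Z_i,\ W_i\big).$$
These summands are i.i.d. Since $T_i^*$ is independent of $(\widetilde Z_i,W_i)$, they have mean zero and covariance matrix $\mathrm{diag}(\vec\sigma_Z^2,\Ex W^2)$. This proves \eqref{eq:cov}, and \eqref{eq:clt} follows from the classical central limit theorem. \hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{thm:variant}.}
In either case, $|\ell(x)-\rho-\ell'(0)x|\le C|x|^{r_0/2}$ for all $x$. Since $\Ex[\|\bm\phi\|^{r_0/2}|\widetilde Z|]<\infty$, the argument of (iii) gives $|d_{i+1}|\le C\eta_i^{r_0/2}$. By \eqref{eq:eta}, $\|d_{i+1}\|_2\le Ca_i^{-r_0/4}=o(i^{-1/2})$. Also $\|\bm\Lambda_n\|_2=o(\sqrt n)$ by \eqref{eq:mom4}. So $\|D_n\|_2=o(\sqrt n)$, and we conclude from \eqref{eq:coupling} as in (iv). \hfill$\Box$

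\subsection{The properties of the estimator}

\noindent{\bf Proof of Theorem \ref{thm:effect}.}
By \eqref{eq:lln}, $n^{-1}\sum_{i=1}^nT_i\to\rho$ in probability. By \eqref{eq:clt}, applied to the pairs $(e_{i,j},e_{i,j})$, both $\sum_{i=1}^nT_ie_{i,1}$ and $\sum_{i=1}^n(1-T_i)e_{i,2}$ are $O_P(\sqrt n)$. Therefore
\begin{align*}
\sqrt n(\widehat\tau_n-\tau)
&=\frac1{\sqrt n}\sum_{i=1}^n\Big(\frac{T_ie_{i,1}}\rho-\frac{(1-T_i)e_{i,2}}{1-\rho}\Big)+o_P(1)\\
&=\frac1{\sqrt n}\sum_{i=1}^n\big((T_i-\rho)Z_i+W_i\big)+o_P(1).
\end{align*}
By \eqref{eq:clt}, the limit is centered normal with variance $\rho(1-\rho)\Ex\widetilde Z^2+\Ex W^2$. This equals $\sigma_\tau^2$, because $\Ex\widetilde Z^2=\Ex Z^2-\Ex(Z-\widetilde Z)^2$ and $\rho(1-\rho)\Ex Z^2+\Ex W^2=\sigma_1^2/\rho+\sigma_2^2/(1-\rho)$. \hfill$\Box$

\end{document}
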